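\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\D{\Delta}
\def\n{\nabla}
\def\eps{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Uin}{U_{\rm in}}
\newcommand{\Umid}{U_{\rm mid}}
\newcommand{\Uout}{U_{\rm out}}

\title[Dispersion below the multipolar Hardy constant]{Dispersive estimates for multipolar Schr\"odinger operators below the Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $L=-\D-V$ in $\rr^N$ or in a half-space, $N\geq3$, where $V$ has inverse-square singularities at $n$ poles and inverse-square decay at infinity. We show that the Hardy constant, which is the threshold for the positivity of $L$, also governs its dispersion.

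Strictly below the Hardy constant we obtain uniform resolvent bounds and global Strichartz estimates, with no condition on the derivatives of $V$. Under scale-invariant bounds on these derivatives we prove that $|e^{-itL}(x,y)|\leq C|t|^{-N/2}w_t(x)w_t(y)$, where $w_t$ is determined by the diagonal of the heat kernel. Consequently, $e^{-itL}$ satisfies the free $L^1\to L^\infty$ estimate if and only if $e^{-tL}$ does. This is the case for repulsive potentials of any strength. No constant depends on the positions of the poles.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns operators $L=-\D-V$ in dimension $N\geq 3$ whose potential has inverse-square singularities at the points $a_1,\dots,a_n$. The two standard models are
\be\label{models}
V=\mu\sum_{1\leq i<j\leq n}\frac{|a_i-a_j|^2}{|x-a_i|^2|x-a_j|^2}
\qquad\text{and}\qquad
V=\sum_{i=1}^n\frac{\lambda_i}{|x-a_i|^2}.
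\ee
The domain $\Omega$ is either $\rr^N$ or the half-space $\rr^N_+=\{x_N>0\}$, with Dirichlet conditions.

The positivity of $L$ is a multipolar Hardy inequality, and much is known about it (see \cite{BDE,FMT}, and \cite{JST} for recent $L^p$ versions). For the first model, $L\geq0$ exactly when $\mu\leq\mu^\star(\Omega)$, where
\be\label{mustar}
\mu^\star(\rr^N)=\frac{(N-2)^2}{n^2},\qquad \mu^\star(\rr^N_+)=\frac{N^2}{n^2}\quad\text{(poles on the boundary)}.
\ee
The first value is due to Cazacu and Zuazua \cite{CZ} and the second to Cazacu \cite{C}. Neither depends on the distances between the poles.

Our goal is to find what such constants say about the evolution generated by $L$. The free flow satisfies the Strichartz estimates and the stronger dispersive estimate
\be\label{disp}
\|e^{-itL}\|_{L^1\to L^\infty}\leq C|t|^{-N/2},\qquad t\neq0 .
\ee
We ask what remains of them all the way up to the Hardy constant, and whether the answer is uniform when the poles collide or separate.

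For one pole, Strichartz estimates were proved by Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST1,BPST2}; see also \cite{BM}. For large potentials, these works need a second positivity condition, involving the radial derivative of $V$. That condition singles out one centre. Mizutani \cite{M} treats the closure of $C_0^\infty$ in $L^{N/2,\infty}$, which does not contain $|x|^{-2}$. For a fixed configuration of several poles, Duyckaerts \cite{D1} proved high-frequency bounds for the truncated resolvent.

Less is known about \eqref{disp}. The general theory started by Journ\'e, Soffer and Sogge \cite{JSS} requires decay faster than $|x|^{-2}$. In dimension three it reaches the global Kato class \cite{RS,G,BG}, which misses $|x|^{-2}$ by a logarithm, both at the pole and at infinity. For $V=\lambda|x|^{-2}$ in $\rr^3$ the problem was solved by Fanelli, Felli, Fontelos and Primo \cite{FFFP}; see \cite{MSZ,JZ} for higher dimensions and cones. These results rest on the exact homogeneity of the operator. To our knowledge, \eqref{disp} was not known even for two repulsive poles in $\rr^3$.

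\subsection*{Useful notations}
We put $d(x)=\min_i|x-a_i|$ and $\jp{x}=1+|x|$. The pairing $(u,v)=\int uv$ is bilinear. When $\Omega=\rr^N_+$, we assume that $V$ and the set of poles are symmetric with respect to $\partial\Omega$, and we identify functions on $\Omega$ with their odd extensions. This covers \eqref{models} with boundary poles.

The potential $V$ is real and measurable. Our two hypotheses are
\be\label{H1}\tag{H1}
|\partial^\alpha V(x)|\leq M\,d(x)^{-2-|\alpha|}\quad\text{off the poles, for }|\alpha|\leq k,
\ee
and, for some $\delta\in(0,1]$,
\be\label{H2}\tag{H2}
Q(u):=\int_\Omega|\n u|^2-\int_\Omega V|u|^2\geq\delta\int_\Omega|\n u|^2,\qquad u\in H^1_0(\Omega).
\ee
The second one says that we are strictly below the Hardy constant. Then $L$ is the self-adjoint operator of the closed form $Q$. The constants $C,c>0$ depend only on $N,n,M,\delta$ and on exponents and cut-off functions fixed along the way. They never depend on the positions of the poles.

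\medskip
\noindent{\bf Main results.} The first theorem uses only the size of $V$.

\begin{Th}\label{T1}
Assume \eqref{H1} with $k=0$, and \eqref{H2}.
\begin{enumerate}[(i).]
\item For all $z\in\mathbb C\setminus[0,\infty)$,
\be\label{res}
\|d^{-1}(L-z)^{-1}d^{-1}\|_{L^2\to L^2}\leq C .
\ee
\item For all $p,q\geq2$ with $2/p+N/q=N/2$,
\[
\|d^{-1}e^{-itL}f\|_{L^2(\rr;L^2)}+\|e^{-itL}f\|_{L^p(\rr;L^q)}\leq C\|f\|_2 .
\]
\end{enumerate}
\end{Th}

Solutions can be unbounded at an attractive pole, so a pointwise estimate needs a weight in general. We take it from the heat kernel:
\[
w_t(x):=\sup_{0<s\leq|t|}\big(s^{N/2}e^{-sL}(x,x)\big)^{1/2}.
\]
The following is our principal result.

\begin{Th}\label{T2}
Assume \eqref{H1} with $k=\lfloor N/2\rfloor+1$, and \eqref{H2}. For $t\neq0$ the operator $e^{-itL}$ has an integral kernel off the poles, and
\be\label{main}
|e^{-itL}(x,y)|\leq C|t|^{-N/2}\,w_t(x)\,w_t(y).
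\ee
Moreover, for every $\sigma>\frac{N-2}{2}(1-\sqrt\delta)$,
\be\label{wbound}
w_t(x)\leq C\Big(1+\frac{|t|^{1/2}}{d(x)}\Big)^{\sigma}.
\ee
\end{Th}

This yields a characterization of the potentials in our class for which \eqref{disp} holds.

\begin{Th}\label{T3}
Under the assumptions of Theorem \ref{T2} we have the following.
\begin{enumerate}[(i).]
\item Estimate \eqref{disp} holds with some constant if and only if
\be\label{heat}
\sup_{t>0}\,t^{N/2}\|e^{-tL}\|_{L^1\to L^\infty}<\infty .
\ee
\item If $V\leq0$, then \eqref{disp} holds with a constant depending only on $N,n,M$.
\item If $\Omega=\rr^N$ and $V=\sum_i\lambda_i|x-a_i|^{-2}$ with distinct poles, then \eqref{disp} holds if and only if $\lambda_i\leq0$ for every $i$.
\end{enumerate}
\end{Th}

\begin{obs}
Each term of the first sum in \eqref{models} is at most $4d^{-2}$, and both models satisfy \eqref{H1} for every $k$, with $M$ independent of the configuration. For the first model, all three theorems therefore apply in the full range $\mu<\mu^\star(\Omega)$ given by \eqref{mustar}. Estimate \eqref{res} fails for $\mu\geq\mu^\star(\Omega)$; see Section \ref{com}.
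\end{obs}

The obstacle to \eqref{main} is that every dyadic scale of $V$ contributes the same amount to the usual perturbation series. We overcome it by following a wave of frequency one and splitting the potential, at time $s$, into three zones. The zone $d\gg\sqrt s$ acts boundedly on the $L^1$ profile of the wave. The zone $d\ll\sqrt s$ creates an integrable source. The wave crosses the remaining zone in a time much shorter than $s$, and local smoothing turns this into a gain of a power of $s$.

Section \ref{prel} collects free estimates and an inversion lemma. Theorem \ref{T1} is proved in Section \ref{secres} by a compactness argument. In Section \ref{sectail} we carry out the three-zone construction for the potential with its singularities removed. In Section \ref{secpoles} we restore the singularities by means of \eqref{res} and prove Theorems \ref{T2}-\ref{T3}. Section \ref{com} contains comments and open questions.

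\section{Free estimates and a general inversion lemma}\label{prel}

Summing the one-pole Hardy inequalities gives $\|u/d\|_2\leq C\|\n u\|_2$. We also use $\int_{d\leq r}d^{-2}\leq Cr^{N-2}$ and $\jp{d(x)}\leq\jp{d(y)}\jp{x-y}$ without comment.

Let $R_0(z)=(-\D-z)^{-1}$ on $\rr^N$. By \cite{KRS,Gu}, we have $\|R_0(z)\|_{L^p\to L^q}\leq C|z|^{\frac N2(\frac1p-\frac1q)-1}$ whenever
\[
1<p<\frac{2N}{N+1},\qquad \frac{2N}{N-1}<q<\infty,\qquad \frac2{N+1}\leq\frac1p-\frac1q\leq\frac2N .
\]
Real interpolation gives the same bound from $L^{p,2}$ to $L^{q,2}$. Take $1/p=1/2+1/N$ and $1/q=1/2-\beta/N$. Since $d^{-1}$ is bounded in $L^{N,\infty}$, H\"older's inequality yields
\be\label{free}
\|d^{-\beta}R_0(z)d^{-1}\|_{L^2\to L^2}\leq C|z|^{(\beta-1)/2},\qquad \beta\in\{\vartheta,1\},\quad\vartheta:=\frac N{N+1}.
\ee
We also need the dual form of the local smoothing estimate (see \cite{KPV}). If all the functions $F(s)$ are supported in one ball of radius $r$, then
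\be\label{smooth}
\Big\|(-\D)^{1/4}\int_\rr e^{-is\D}F(s)\,ds\Big\|_2\leq Cr^{1/2}\|F\|_{L^2(\rr;L^2)} .
\ee

From now on we fix
\[
\eps=\frac1{200N},\qquad\gamma=\frac\eps2,\qquad Y=L^1(\rr^N;\jp{d}^\gamma dx),
\]
and we measure time decay with the function
\[
\omega(t)=\jp{t}^{-N/2}\sum_{i,j=1}^n\min\Big\{\frac{\jp t}{\jp{a_i-a_j}},\frac{\jp{a_i-a_j}}{\jp t}\Big\}^{\gamma}.
\]
The sum is small except near finitely many time scales. This is what will allow us to add up the dyadic frequencies. The function $\omega$ decreases in $|t|$, and
\be\label{omega}
\jp t^{-N/2-\gamma}\leq\omega(t)\leq n^2\jp t^{-3/2},\qquad \omega(t/j)\leq j^N\omega(t)\quad(j\geq1).
\ee

Let $\chi\in C_0^\infty(0,\infty)$. The kernel of $e^{it\D}\chi(-\D)$ is $O(\jp t^{-N/2})$. By non-stationary phase it is $O((\jp t+|x-y|)^{-N})$ unless $\jp{x-y}$ and $\jp t$ are comparable. If $a_i,a_j$ are poles nearest to $x,y$, then $\jp{x-y}$ and $\jp{a_i-a_j}$ differ at most by the factor $\jp{d(x)}\jp{d(y)}$. Hence
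\be\label{freeY}
\|e^{it\D}\chi(-\D)\|_{Y\to Y^*}\leq C\omega(t).
\ee

Let $\mathcal B$ be the space of functions $G(\lambda)=\int_\rr e^{it\lambda}g(t)\,dt$, with values in the bounded operators on $L^2$, for which $\|G\|_{\mathcal B}:=\operatorname{ess\,sup}_t\|g(t)\|/\omega(t)$ is finite. By \eqref{omega} we have $\omega*\omega\leq C\omega$. So $\mathcal B$ is an algebra, and it contains all smooth compactly supported functions. The next lemma is a uniform version of Wiener's lemma, whose use for dispersive estimates comes from \cite{G,BG}.

\begin{lema}\label{wiener}
Let $\chi\in C_0^\infty(\rr)$ and $\|G\|_{\mathcal B}\leq C_0$. Assume that $\|(1-G(\lambda))^{-1}\|\leq C_0$ on the support of $\chi$. Then $\chi(1-G)^{-1}\in\mathcal B$, with a norm bounded in terms of $N,n,C_0,\chi$.
\end{lema}

\begin{proof}
Fix $\eta\in C_0^\infty(\rr)$ equal to $1$ on $[-1,1]$. For $\lambda_0\in\operatorname{supp}\chi$ and $0<r<1$, put $T_0=(1-G(\lambda_0))^{-1}$ and
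\[
B(\lambda)=\eta\Big(\frac{\lambda-\lambda_0}r\Big)T_0\big(G(\lambda)-G(\lambda_0)\big)=\int e^{it\lambda}b(t)\,dt .
\]
Writing $\eta(\lambda)=\int e^{it\lambda}\check\eta(t)\,dt$, we have
\[
b(t)=T_0\int e^{-i\lambda_0(t-s)}\,r\big[\check\eta(r(t-s))-\check\eta(rt)\big]g(s)\,ds .
\]
Thus $\int\|b\|\leq C\int\min\{1,r|s|\}\jp s^{-3/2}ds\leq Cr^{1/2}$. We fix $r$ so that this is at most $1/2$. Then also $\|B\|_{\mathcal B}\leq C$.

If $j$ times add up to $t$, one of them has modulus at least $|t|/j$. Therefore
\[
\|b^{*j}(t)\|\leq Cj\,2^{-j}\omega(t/j)\leq Cj^{N+1}2^{-j}\omega(t),
\]
and $\sum_{j\geq1}B^j$ converges in $\mathcal B$. For $|\lambda-\lambda_0|\leq r$ we have $(1-G)^{-1}=T_0+\sum_{j\geq1}B^jT_0$. A partition of unity at scale $r$ ends the proof.
\end{proof}

\section{Uniform resolvent bounds: proof of Theorem \ref{T1}}\label{secres}

The hypotheses and \eqref{res} are invariant under dilations. We may thus assume $|z|=1$ and, by conjugation, $\operatorname{Im}z\geq0$. Suppose that \eqref{res} fails. Then there are potentials $V_j$ with the same $n,M,\delta$, numbers $z_j$ as above, and $u_j\in H^1_0(\Omega)$ such that
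\[
(L_j-z_j)u_j=f_j,\qquad\|u_j/d_j\|_2=1,\qquad\|d_jf_j\|_2\to0 .
\]
Testing with $\bar u_j$ gives $Q_j(u_j)-z_j\|u_j\|_2^2\to0$. Since $Q_j(u_j)\geq c$ by \eqref{H2}, we have $z_j\to1$.

\medskip
\noindent{\bf Step I: concentration near one pole.}
On $\rr^N$ we have $u_j=R_0(z_j)g_j$, where $g_j=f_j+V_ju_j$ and $\|d_jg_j\|_2\leq C$. By \eqref{free},
\[
\int_{d_j>R}\frac{|u_j|^2}{d_j^2}\leq CR^{2\vartheta-2}\leq\frac12
\]
for some fixed $R$. Let $\eta_j=\min\{1,(R+1-d_j)_+\}$. Hardy's inequality and \eqref{H2} give
\[
c\leq Q_j(\eta_ju_j)=\operatorname{Re}\int(f_j+z_ju_j)\eta_j^2\bar u_j+\int|\n\eta_j|^2|u_j|^2\leq o(1)+2\int_{d_j<R+1}|u_j|^2 .
\]
So the ball of radius $R+1$ about some pole carries a fixed amount of the $L^2$ norm of $u_j$. We will not use \eqref{H2} or oddness again, and we translate that pole to the origin.

\medskip
\noindent{\bf Step II: the limit is outgoing.}
The functions $u_j$ are bounded in $L^2_{loc}$ and $\D u_j$ is bounded in $H^{-1}_{loc}$, so $u_j$ is bounded in $H^1_{loc}$. Along a subsequence, $u_j\to u\neq0$ in $L^2_{loc}$, each pole converges or tends to infinity, and $d_j^2V_j$ converges weakly-$*$ in $L^\infty$. Let $d$ be the distance to the limit poles, and call the last limit $d^2V$. Then
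\[
|V|\leq Md^{-2},\qquad u/d\in L^2,\qquad d_jg_j\rightharpoonup dg\ \text{ in }L^2,\quad\text{where }g=Vu .
\]

For $\varphi\in C_0^\infty$, the functions $R_0(z_j)\varphi$ converge locally uniformly to $R_0(1+i0)\varphi$ and are $O(\jp x^{(1-N)/2})$, uniformly in $j$. Moreover $\int_{|x|>r}|x|^{1-N}|x-a|^{-2}dx\leq C/r$ uniformly in $a$. Hence $d_j^{-1}R_0(z_j)\varphi$ converges strongly in $L^2$, and
\[
(u,\varphi)=\lim_j\,(g_j,R_0(z_j)\varphi)=(g,R_0(1+i0)\varphi).
\]
In view of \eqref{free}, this shows that $d^{-1}R_0(1+ih)g\rightharpoonup u/d$ in $L^2$ as $h\downarrow0$.

\medskip
\noindent{\bf Step III: the limit vanishes.}
Since $(\bar g,u)=\int V|u|^2$ is real, Step II gives
\[
\int\frac{h\,|\hat g(\xi)|^2}{(|\xi|^2-1)^2+h^2}\,d\xi\to0\qquad(h\downarrow0).
\]
As $dg\in L^2$, both $g$ and $xg$ belong to $H^{-1}$. Thus $\hat g/(1+|\xi|^2)\in H^1$, and its trace on the unit sphere is zero. Hardy's inequality on both sides of that sphere gives $\hat g/(|\xi|^2-1)\in L^2$, that is, $u\in L^2$.

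So $u$ is an $L^2$ solution of $-\D u-Vu=u$ with $V=o(|x|^{-1})$ at infinity. By Kato's theorem such a solution vanishes outside a ball. By unique continuation it vanishes in the connected complement of the poles, where $V$ is locally bounded (see \cite[Section XIII.13]{ReSi} for both facts). This contradicts $u\neq0$ and proves \eqref{res}.

\medskip
\noindent{\bf Step IV: proof of item (ii).}
We argue as in \cite{RS,BPST2}. By Kato's smoothing theorem \cite{K}, estimate \eqref{res} implies $\|u/d\|_{L^2L^2}\leq C\|f\|_2$ for $u=e^{-itL}f$. Hence $\|Vu\|_{L^2L^{2N/(N+2),2}}\leq C\|f\|_2$. The free Strichartz estimates allow a source in this Lorentz space \cite[Theorem 10.1]{KT}. We apply them to
\[
u(t)=e^{it\D}f+i\int_0^te^{i(t-s)\D}Vu(s)\,ds ,
\]
and the theorem follows. \hfill$\Box$

\section{Dispersion for the inverse-square tail}\label{sectail}

In this section we work on the whole of $\rr^N$ and use only \eqref{H1}, with $k=\lfloor N/2\rfloor+1$. Let $\theta$ be smooth and radial, with $0\leq\theta\leq1$, equal to $0$ for $|x|\leq1$ and to $1$ for $|x|\geq2$. Put $\theta_\ell(x)=\prod_i\theta((x-a_i)/\ell)$. For a large dyadic number $\rho$ we set
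\[
U=\theta_\rho V,\qquad H=-\D-U,\qquad S(t)=e^{-itH}.
\]
We assume $\rho^2\geq 1+M$, so that $|U|\leq1$. The constants in this section do not depend on $\rho$.

\begin{prop}\label{tail}
Let $\chi\in C_0^\infty(0,\infty)$ be real. If $\rho\geq\rho_0(N,n,M,\chi)$, then
\[
\|S(t)\chi(H)\|_{Y\to Y^*}\leq C\omega(t),\qquad t\in\rr .
\]
\end{prop}

\subsection{Preliminary bounds}

\begin{lema}\label{calc}
For $\psi\in C_0^\infty(\rr)$ and $J\in\mathbb N$,
\[
|\psi(H)(x,y)|\leq C\jp{x-y}^{-J},\qquad|\psi(H)(x,y)-\psi(-\D)(x,y)|\leq C\jp{d(y)}^{-2}\jp{x-y}^{-J}.
\]
\end{lema}

\begin{proof}
Let $X_J=L^2(\jp{\cdot-y}^{2J})$. For $T=H$ or $T=-\D$, write $\psi(T)\delta_y=e^{-T}\tilde\psi(T)e^{-T}\delta_y$ with $\tilde\psi\in C_0^\infty$. The kernel of $e^{-T}$ has a Gaussian bound. Hence $e^{-T}\delta_y$ is bounded in $X_J$, and $e^{-T}$ maps $X_J$ to $\jp{\cdot-y}^{-J}L^\infty$.

For $z$ in a bounded set, conjugation by $(C|\operatorname{Im}z|^{-2}+|x-y|^2)^{J/2}$ shows that $(T-z)^{-1}$ has norm $O(|\operatorname{Im}z|^{-J-1})$ on $X_J$. By the Helffer-Sj\"ostrand formula, $\tilde\psi(T)$ is bounded on $X_J$. This proves the first estimate.

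Multiplication by $U$ costs a factor $C\jp{d(y)}^{-2}\jp{\cdot-y}^2$. So, by Duhamel's formula and the resolvent identity, each of the three factors changes by $O(\jp{d(y)}^{-2})$ when $H$ is replaced by $-\D$, with a loss of two in $J$. Since $J$ is arbitrary, the second estimate follows.
\end{proof}

\begin{lema}\label{ret}
If $\rho$ is large, then
\[
\Big\|\jp d^{-1}\int_{s<t}S(t-s)\chi(H)F(s)\,ds\Big\|_{L^2L^2}\leq C\|\jp dF\|_{L^2L^2}.
\]
\end{lema}

\begin{proof}
By Plancherel's theorem in time, it suffices to bound $\jp d^{-1}\chi(H)(H-z)^{-1}\jp d^{-1}$ on $L^2$ for $\operatorname{Im}z>0$. This is clear when $z$ stays away from $\operatorname{supp}\chi$. Near $\operatorname{supp}\chi$, we use \eqref{free} and $|dU|\leq M\rho^{\vartheta-1}d^{-\vartheta}$ to get $\|dUR_0(z)d^{-1}\|\leq1/2$. Hence
\[
d^{-1}(H-z)^{-1}d^{-1}=d^{-1}R_0(z)d^{-1}\big(1-dUR_0(z)d^{-1}\big)^{-1}
\]
is uniformly bounded. Finally, $\jp d^{-1}\chi(H)\jp d$ is bounded by Lemma \ref{calc}.
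\end{proof}

\subsection{The three zones}

Choose $\chi_1\in C_0^\infty(0,\infty)$ with $\chi_1\chi=\chi$. Choose $\phi\in C_0^\infty(\rr)$ equal to $1$ near $0$, with $\phi\chi_1=0$, and put $\Pi=1-\phi(-\D)$.

We have $U=\sum_{\ell\geq\rho}W_\ell$, where $\ell$ is dyadic and $W_\ell=(\theta_\ell-\theta_{2\ell})V$ is supported in $\{\ell\leq d\leq4\ell\}$. For $s\geq0$ we write $U=\Uin(s)+\Umid(s)+\Uout(s)$, where the three terms are the sums of the $W_\ell$ with, respectively,
\[
\ell<s^{1/2-\eps},\qquad s^{1/2-\eps}\leq\ell\leq s^{1/2+\eps},\qquad\ell>s^{1/2+\eps}.
\]
The first two vanish for $s<\rho$. We define
\[
A_{\rm out}(s)=e^{-is\D}\Uout(s)e^{is\D},\qquad A_{\rm mid}(s)=\Pi e^{-is\D}\Umid(s)e^{is\D},\qquad A=A_{\rm out}+A_{\rm mid}.
\]
That such conjugated potentials are bounded on $L^1$ is the observation behind the cancellation lemma of \cite{JSS}. Cutting a potential at a distance growing with time is a classical device of long-range scattering \cite{KY}. The key point here is the third estimate below.

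\begin{lema}\label{zones}
In the operator norm of $Y$, for $s\geq0$,
\[
\|A_{\rm out}(s)\|\leq C\jp s^{-1-\eps},\qquad\|A(s)\|\leq C\jp s^{-1+3\eps},\qquad\Big\|\int_s^\infty A_{\rm mid}(s')\,ds'\Big\|\leq C\jp s^{-9\eps}.
\]
The last integral converges as an improper integral.
\end{lema}

\begin{proof}
An operator with kernel $K$ has norm at most $\sup_y\int\jp{x-y}^\gamma|K(x,y)|\,dx$ on $Y$. By \eqref{H1}, $\|\partial^\alpha W_\ell\|_2\leq C\ell^{N/2-2-|\alpha|}$ for $|\alpha|\leq k$. Since $k\geq(N+1)/2$, the Cauchy-Schwarz inequality gives $\int\jp{\ell\xi}^{1/4}|\hat W_\ell(\xi)|\,d\xi\leq C\ell^{-2}$.

The kernel of $e^{-is\D}W_\ell e^{is\D}$ has modulus $(4\pi s)^{-N}|\hat W_\ell((x-y)/2s)|$. Therefore
\be\label{jss}
\sup_y\int\jp{x-y}^\beta\big|e^{-is\D}W_\ell e^{is\D}(x,y)\big|\,dx\leq C\ell^{-2}\jp{s/\ell}^\beta,\qquad0\leq\beta\leq\tfrac14 .
\ee
The same holds with $\Pi$ in front, since $1-\Pi$ is convolution with a Schwartz function. Taking $\beta=\gamma$ and summing over $\ell$ gives the first two estimates.

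Now let $t\geq1$, let $I\subset[t,2t]$ be an interval, and let $t^{1/2-\eps}\leq\ell\leq(2t)^{1/2+\eps}$. Let $K$ be the kernel of $\int_I\Pi e^{-is\D}W_\ell e^{is\D}ds$, so that
\[
K(\cdot,y)=\Pi\int_Ie^{-is\D}F(s)\,ds,\qquad F(s)=W_\ell\,e^{is\D}\delta_y .
\]
The function $F(s)$ is supported in $n$ fixed balls of radius $4\ell$, and $\|F(s)\|_2\leq C\ell^{N/2-2}t^{-N/2}$. The operator $\Pi(-\D)^{-1/4}$ is bounded on $L^2$. So \eqref{smooth} and \eqref{jss} give
\[
\|K(\cdot,y)\|_2\leq C\,\frac{t^{1/2}}{\ell^{3/2}}\Big(\frac\ell t\Big)^{N/2},\qquad\int\jp{x-y}^{1/4}|K(x,y)|\,dx\leq C\,\frac t{\ell^2}\Big(\frac t\ell\Big)^{1/4}.
\]
Put $R=t^{1/(4N)}\,t/\ell$, which lies in $[1/2,t]$. We use the first bound for $|x-y|\leq R$ and the second elsewhere. This gives
\[
\int\jp{x-y}^\gamma|K(x,y)|\,dx\leq Ct^\gamma\Big(t^{1/8}\frac{t^{1/2}}{\ell^{3/2}}+t^{-1/(16N)}\frac t{\ell^2}\Big)\leq Ct^{\gamma+2\eps-1/(16N)}=Ct^{-10\eps}.
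\]
For each $\ell$, the times at which $W_\ell$ belongs to the middle zone form an interval. At most $C\log(2t)$ values of $\ell$ occur during $[t,2t]$. Summing over $\ell$ and over dyadic $t$ proves the third estimate.
\end{proof}

Let $\|f\|_Y+\|f\|_2\leq1$. The operators $A(s)$ are uniformly bounded and piecewise strongly continuous on $Y\cap L^2$ for $s>0$. We solve in this space
\[
\nu_f'=iA\nu_f,\qquad\nu_f(0)=f,\qquad\text{and put}\qquad P_f(s)=e^{is\D}\nu_f(s).
\]
Then $i\partial_sP_f=HP_f+E_f$, where
\[
E_f=\Uin P_f+\phi(-\D)\Umid P_f .
\]
This error vanishes for $s<\rho$. For $t_1\geq0$ and $t_1+\tau\geq0$, Duhamel's formula reads
\be\label{duh}
S(\tau)P_f(t_1)=P_f(t_1+\tau)+i\int_0^\tau S(\tau-s)E_f(t_1+s)\,ds .
\ee

\begin{lema}\label{param}
Let $\tilde E_f=\chi_1(H)E_f$. For $s\geq1$,
\begin{gather}
\|\nu_f(s)\|_Y\leq C,\quad\|\nu_f'(s)\|_Y\leq Cs^{-1/2},\quad\|P_f(s)\|_\infty\leq Cs^{-N/2},\quad\|P_f(s)\|_2\leq Cs,\label{p1}\\
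\|E_f(s)\|_1\leq Cs^{-1/2},\qquad\|E_f(s)\|_2^2\leq Cs^{-N/2-1/2},\label{p2}\\
\|\tilde E_f(s)\|_Y\leq Cs^{-1-\gamma},\qquad\|\jp d\tilde E_f(s)\|_2^2\leq Cs^{-N/2-1-\gamma}.\label{p3}
\end{gather}
\end{lema}

\begin{proof}
Let $B(s)=\int_s^\infty A_{\rm mid}$. Then
\[
\big((1+iB)\nu_f\big)'=(iA_{\rm out}-BA)\nu_f .
\]
By Lemma \ref{zones}, the operator on the right has integrable norm, and $\|B(s)\|\leq1/2$ for $s\geq s_0$, with $s_0\leq C$. We apply Gronwall's lemma to the original equation on $[0,s_0]$ and to this one on $[s_0,\infty)$. This bounds $\nu_f$ in $Y$, and the next two estimates in \eqref{p1} follow.

We have $|\Uin|+|\Umid|\leq Cd^{-2}$, with support in $\{1\leq d\leq4s^{1/2+\eps}\}$. The $L^1$ norm and the squared $L^2$ norm of this function are at most $Cs^{(1/2+\eps)(N-2)}\leq Cs^{N/2-1/2}$. This gives \eqref{p2}. Then \eqref{duh} gives the bound on $\|P_f(s)\|_2$.

Since $\chi_1\phi=0$, we have $\chi_1(H)\phi(-\D)=(\chi_1(H)-\chi_1(-\D))\phi(-\D)$. By Lemma \ref{calc}, the kernel of this operator is $O(\jp{d(y)}^{-2}\jp{x-y}^{-N-2})$. Hence
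\[
|\tilde E_f(s)|\leq Cs^{-N/2}\,\jp{\cdot}^{-N-2}*h_s,\qquad h_s=|\Uin(s)|+s^{-1+2\eps}|\Umid(s)| .
\]
As $2\eps(N-1)\leq1$, we find
\[
\|h_s\|_1+\|\jp dh_s\|_2^2\leq Cs^{(1/2-\eps)(N-2)}\leq Cs^{N/2-1-\eps}.
\]
On the support of $h_s$ we have $\jp d\leq5s$. Since $\eps=2\gamma$, this proves \eqref{p3}.
\end{proof}

\subsection{Proof of Proposition \ref{tail}}

Write $S_\chi(t)=S(t)\chi(H)$. By Lemma \ref{calc}, $\chi_1(H)$ maps $Y$ to $Y\cap L^2$. So $\|S_\chi(t)\|_{Y\to Y^*}\leq C$, and
\[
\mathcal M=\sup_{0\leq t\leq t_*}\frac{\|S_\chi(t)\|_{Y\to Y^*}}{\omega(t)}
\]
is finite for every $t_*$. We will show that
\be\label{boot}
|(g,S_\chi(t)f)|\leq C(1+\rho^{-\gamma}\mathcal M)\,\omega(t)
\ee
for $8\leq t\leq t_*$ and for $f,g$ in the unit ball of $Y\cap L^2$. Since $S_\chi=\chi_1(H)S_\chi\chi_1(H)$, this gives $\mathcal M\leq C+C\rho^{-\gamma}\mathcal M$. Hence $\mathcal M\leq C$ for large $\rho$, and negative times follow by conjugation.

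\medskip
\noindent{\bf Step I: early errors.}
Let $T=t/4$. By \eqref{duh}, $S(T)f=P_f(T)+Z_f$ with $Z_f=i\int_0^TS(T-s)E_f(s)\,ds$. Functions of $H$ are symmetric for the bilinear pairing, so
\begin{align*}
(g,S_\chi(t)f)={}&\big(P_g(T),S_\chi(2T)P_f(T)\big)\\
&+(Z_g,S_\chi(3T)f)+(g,S_\chi(3T)Z_f)-(Z_g,S_\chi(2T)Z_f).
\end{align*}
Once the integrals are inserted, the last three terms involve $S_\chi$ only at times in $[t/2,t]$, and we may replace $E$ by $\tilde E$ in them. By \eqref{p3}, $\int_0^\infty\|\tilde E_f\|_Y\,ds\leq C\rho^{-\gamma}$. These three terms are therefore at most $C\rho^{-\gamma}\mathcal M\omega(t)$.

\medskip
\noindent{\bf Step II: late errors.}
Applying \eqref{duh} first to $P_f$ and then to $P_g$, we get, for any bounded function $\psi$,
\begin{align}
\big(P_g(T),\psi(H)S(\tau)P_f(t_1)\big)={}&\big(P_g(T),\psi(H)P_f(t_1+\tau)\big)\nonumber\\
&+i\int_0^\tau\big(P_g(T+\tau-s),\psi(H)E_f(t_1+s)\big)\,ds\label{two}\\
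&-\int_0^\tau\!\!\int_s^\tau\big(E_g(T+\tau-s'),\psi(H)S(s'-s)E_f(t_1+s)\big)\,ds'ds .\nonumber
\end{align}
Take $\psi=\chi$, $t_1=T$ and $\tau=2T$. All arguments of $P$ and $E$ lie in $[T,3T]$, and we may again replace $E$ by $\tilde E$. The single integral is $O(t^{-N/2-\gamma})$ by \eqref{p1}, \eqref{p3} and Lemma \ref{calc}. So is the double integral, by \eqref{p3} and Lemma \ref{ret}. In view of \eqref{omega}, it remains to bound $(P_g(T),\chi(H)P_f(3T))$.

\medskip
\noindent{\bf Step III: the main term.}
Write $\chi(\lambda)=\int h(\tau)e^{-i\tau\lambda}d\tau$, where $h$ is a Schwartz function. For $|\tau|\leq T/2$ we use \eqref{two} with $\psi=1$ and $t_1=3T$. By \eqref{p1}, \eqref{p2} and the unitarity of $S$, both integrals are $O(\jp\tau^2t^{-N/2-1/2})$. Moreover,
\[
\big(P_g(T),P_f(3T+\tau)\big)=\big(\nu_g(T),e^{i(t+\tau)\D}\nu_f(3T+\tau)\big),
\]
and $\|\nu_f(3T+\tau)-\nu_f(3T)\|_1\leq C|\tau|t^{-1/2}$. Hence
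\[
\big(P_g(T),S(\tau)P_f(3T)\big)=\big(\nu_g(T),e^{i(t+\tau)\D}\nu_f(3T)\big)+O(\jp\tau^2t^{-N/2-1/2}).
\]
For $|\tau|>T/2$ both pairings are $O(t^2)$, by the $L^2$ bound in \eqref{p1}. Integrating against $h$, we obtain
\[
\big(P_g(T),\chi(H)P_f(3T)\big)=\big(\nu_g(T),e^{it\D}\chi(-\D)\nu_f(3T)\big)+O(t^{-N/2-1/2}).
\]
This is $O(\omega(t))$ by \eqref{freeY} and \eqref{p1}. So \eqref{boot} holds. \hfill$\Box$

\section{The singular poles: proofs of Theorems \ref{T2}-\ref{T3}}\label{secpoles}

Throughout this section the assumptions of Theorem \ref{T2} are in force.

\subsection{The estimate at frequency one}

\begin{prop}\label{core}
For real $\chi\in C_0^\infty(0,\infty)$ and $t\in\rr$,
\[
\|\mathbf 1_{\{d\leq1\}}\,e^{-itL}\chi(L)\,\mathbf 1_{\{d\leq1\}}\|_{L^2\to L^2}\leq C\omega(t).
\]
\end{prop}

\begin{proof}
Choose real $\zeta,\chi_2\in C_0^\infty(0,\infty)$ with $\zeta=1$ on $\operatorname{supp}\chi$ and $\chi_2=1$ near $\operatorname{supp}\zeta$. Fix $\rho$ so that Proposition \ref{tail} holds for $\chi_2$. Let $v=d^{-1}\mathbf 1_{\{d\leq2\rho\}}$. Then $V-U=vmv$ with $|m|\leq M$, and multiplication by $v$ is bounded from $L^2$ to $Y$. In the half-space case all these functions are even, and we restrict the operators to odd functions.

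For $\operatorname{Im}z>0$ put $K(z)=v(L-z)^{-1}v$ and $K_H(z)=v(H-z)^{-1}v$. We have
\[
K_H(z)=i\int_0^\infty e^{itz}\,vS(t)\chi_2(H)v\,dt+v\,(1-\chi_2(H))(H-z)^{-1}v .
\]
The integrand has norm at most $C\omega(t)$. The last term is analytic and bounded near $\operatorname{supp}\zeta$, because $v(H+2)^{-1/2}$ is bounded by Hardy's inequality. So $K_H$ extends continuously to $\operatorname{supp}\zeta$, and $\|\zeta K_H\|_{\mathcal B}\leq C$.

The resolvent identity gives
\[
(1-K_Hm)^{-1}=1+Km,\qquad K=(1-K_Hm)^{-1}K_H .
\]
By \eqref{res}, this inverse is uniformly bounded for $\operatorname{Im}z>0$. Hence both it and $K$ extend continuously to $\operatorname{supp}\zeta$, with the same bounds. Lemma \ref{wiener} with $G=\zeta K_Hm$ now gives $\|\chi K\|_{\mathcal B}\leq C$. By Stone's formula,
\[
ve^{-itL}\chi(L)v=\frac1{2\pi i}\int e^{-it\lambda}\chi(\lambda)\big(K(\lambda)-K(\lambda)^*\big)\,d\lambda ,
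\]
which has norm at most $C\omega(t)$. Since $v\geq1$ on $\{d\leq1\}$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
By scaling and conjugation we may take $t=1$.

\medskip
\noindent{\bf Step I: point evaluations and proof of \eqref{wbound}.}
Let $x$ be a point other than the poles, let $0<r\leq d(x)/2$, and let $2\leq q<\infty$. On the ball $B_r(x)$ we have $|V|\leq Mr^{-2}$. Iterated interior elliptic estimates show that every $u$ in the domain of $L^N$ is continuous near $x$, with
\be\label{ell}
|u(x)|\leq C\sum_{j=0}^Nr^{2j-N/q}\|L^ju\|_{L^q(B_r(x))}.
\ee
So, for $F$ real and rapidly decreasing on $[0,\infty)$, the functional $f\mapsto(F(L)f)(x)$ is given by an $L^2$ function, which we call $F(L)\delta_x$. By the spectral theorem, $\|F(L)\delta_x\|_2^2=\int F^2d\mu_x$ for a positive measure $\mu_x$. In particular, $e^{-sL}(x,x)=\int e^{-s\lambda}d\mu_x(\lambda)$.

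Let $2\leq p<2/(1-\sqrt\delta)$, so that $4(p-1)/p^2>1-\delta$. For $f\in L^2\cap L^p$, let $u=(L+1)^{-1}f$ and $u_R=\min\{|u|,R\}$. We test the equation with $\bar u\,u_R^{p-2}$ and apply \eqref{H2} to $\varphi=|u|\,u_R^{p/2-1}$. This gives
\[
\Big(\frac{4(p-1)}{p^2}-1+\delta\Big)\|\n\varphi\|_2^2+\|\varphi\|_2^2\leq\|f\|_p\|\varphi\|_2^{2-2/p}.
\]
Letting $R\to\infty$ and using Sobolev's inequality, we see that $(L+1)^{-1}$ maps $L^p$ boundedly to $L^p\cap L^{pN/(N-2)}$. By iteration, each $L^je^{-L/2}$ maps $L^2$ to $L^q$ whenever $q\geq2$ and $N/q>\frac{N-2}2(1-\sqrt\delta)$.

Now \eqref{ell} with $r=\min\{1,d(x)/2\}$ gives $\|e^{-L/2}\delta_x\|_2\leq C(1+1/d(x))^{N/q}$. Rescaling proves \eqref{wbound}.

\medskip
\noindent{\bf Step II: localized wave packets.}
For bounded Lipschitz $\psi$ and $u=e^{-sL}f$ we have
\[
\frac12\frac d{ds}\|e^\psi u\|_2^2=-Q(e^\psi u)+\|e^\psi u\n\psi\|_2^2\leq\|\n\psi\|_\infty^2\|e^\psi u\|_2^2 .
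\]
This is the Davies-Gaffney estimate. By \cite{Si}, it implies that $\cos(s\sqrt L)$ propagates supports with speed at most one.

Take a nonzero even $\kappa\in C_0^\infty(-\frac12,\frac12)$ with $\kappa\geq0$, and put $\Phi(\lambda)=\int\kappa(s)\cos(s\sqrt\lambda)\,ds$. This function is smooth, rapidly decreasing on $[0,\infty)$ and positive on $[0,4]$. For $j\geq0$, the function $\varphi_{j,x}=\Phi(4^{-j}L)\delta_x$ is supported in $B_{2^{-j}}(x)$. Since $\Phi(\lambda)^2\leq C\sum_{i\geq0}2^{-(N+1)i}\exp(-4^{-i}\lambda)$, Step I gives
\be\label{packet}
\|\varphi_{j,x}\|_2^2\leq C\sum_{i\geq0}2^{-(N+1)i}\,2^{N(i+j)}w_1(x)^2\leq C2^{Nj}w_1(x)^2 .
\ee

\medskip
\noindent{\bf Step III: summation over the frequencies.}
Write $1=\chi_0(\lambda)+\sum_{j\geq1}\chi(4^{-j}\lambda)$ on $[0,\infty)$, with smooth real $\chi_0$ and $\chi$ supported in $[0,4]$ and $[1/4,4]$. Let $\tilde\chi=\chi/\Phi^2$. The kernel of $e^{-iL}\chi(4^{-j}L)$ is
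\[
K_j(x,y)=\big(\varphi_{j,x},\,e^{-iL}\tilde\chi(4^{-j}L)\varphi_{j,y}\big).
\]
The same factorization and \eqref{packet} show that the kernel $K_0$ of $e^{-iL}\chi_0(L)$ satisfies $|K_0(x,y)|\leq Cw_1(x)w_1(y)$.

Fix $x$ and $y$. We add them to the set of poles, together with their reflections if $\Omega=\rr^N_+$. This only decreases $d$, so the hypotheses remain true, with at most $n+4$ poles. We dilate by $2^j$ and apply Proposition \ref{core} to $\tilde\chi$ at time $4^j$. Here it is essential that the constant does not depend on the configuration. With \eqref{packet}, we get
\[
|K_j(x,y)|\leq Cw_1(x)w_1(y)\sum_{i,i'}\min\Big\{\frac{4^j}{1+2^j|a_i-a_{i'}|},\frac{1+2^j|a_i-a_{i'}|}{4^j}\Big\}^\gamma .
\]
For each pair $(i,i')$, the first quotient at least doubles when $j$ increases by one. Hence $\sum_j|K_j(x,y)|\leq Cw_1(x)w_1(y)$. By \eqref{wbound} and dominated convergence, $\sum_jK_j$ is the kernel of $e^{-iL}$ off the poles. This proves \eqref{main}. \hfill$\Box$

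\subsection{Proof of Theorem \ref{T3}}

\subsubsection*{Proof of item (i)}
Since $e^{-sL}(x,x)\leq\|e^{-sL/2}\|^2_{L^2\to L^\infty}=\|e^{-sL}\|_{L^1\to L^\infty}$, condition \eqref{heat} makes $w_t$ uniformly bounded. Then \eqref{main} gives \eqref{disp}.

Conversely, let $f,g\in L^1\cap L^2$. The function $z^{N/2}(g,e^{-zL}f)$ is holomorphic for $\operatorname{Re}z>0$, continuous up to the imaginary axis, and of polynomial growth. By \eqref{disp}, it is bounded by a fixed multiple of $\|f\|_1\|g\|_1$ on that axis. The Phragm\'en-Lindel\"of principle gives \eqref{heat}.

\subsubsection*{Proof of item (ii)}
Here $\delta=1$, and the heat kernel is dominated by the free one. So $w_t\leq(4\pi)^{-N/4}$.

\subsubsection*{Proof of item (iii)}
Sufficiency is item (ii). Suppose that $\lambda_1>0$ and that \eqref{disp} holds. Take a nonzero $f\geq0$ in $L^2$. By \eqref{heat}, the function $u=e^{-L}(L+1)^{-1}f$ is bounded. It is positive off the poles, and near $a_1$ it satisfies
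\[
-\D u\geq(V-1)u\geq\frac{\lambda_1}2\,\frac u{|x-a_1|^2}.
\]
So $u$ is superharmonic near $a_1$, and it has a positive lower bound there. Comparison with the Green potential of $|x-a_1|^{-2}$ in a small ball shows that $u$ grows at least like a multiple of $\log(1/|x-a_1|)$. This is a contradiction. \hfill$\Box$

\section{Further comments and open questions}\label{com}

$\bullet$ Hypothesis \eqref{H2} is necessary for \eqref{res}. If $Q$ takes negative values, every self-adjoint extension from the test functions supported off the poles has negative spectrum. If $Q\geq0$ and the Friedrichs extension satisfies \eqref{res}, then letting $z\uparrow0$ gives $\|u/d\|_2^2\leq CQ(u)$. Hence $\|\n u\|_2^2\leq(1+CM)Q(u)$, which is \eqref{H2}. It would be interesting to find the decay rate for the first model in \eqref{models} at $\mu=\mu^\star(\Omega)$.

$\bullet$ The exponent $2$ in \eqref{H1} is critical at both ends. Strichartz estimates can fail for repulsive potentials with a singularity of size $|x|^{-2}\log^2|x|$ \cite{D2}, or with decay $|x|^{-s}$, $s<2$ \cite{GVV}. The threshold for $\sigma$ in \eqref{wbound} is the exponent of the singularity of solutions for the one-pole potential $(1-\delta)(N-2)^2/(4|x|^2)$.

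$\bullet$ For $N\geq4$, estimate \eqref{disp} can fail for compactly supported potentials with fewer than $(N-3)/2$ derivatives \cite{GV}. We do not know the least regularity under which Theorem \ref{T2} holds.

$\bullet$ The constant in \eqref{res} comes from a compactness argument, so our constants are not explicit. The only other step that depends on $\delta$ is the proof of \eqref{wbound}. One may ask how the constants blow up as $\delta\to0$. One may also ask whether, for the second model in \eqref{models}, they can be bounded in terms of $N$, $\delta$ and $\sum_i|\lambda_i|$ alone.

$\bullet$ The value $N^2/n^2$ is also the Hardy constant of the exterior of a ball with poles on its boundary \cite{C}. Our treatment of the boundary uses reflection and does not cover that domain.

\end{document}
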